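# Layer excitations of helium in curved pores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the angle-averaged dynamic structure function of the layer modes of ⁴He on a smooth pore wall of arbitrary shape. We assume that the mode is that of a planar film, up to corrections of first order in the inverse pore size $1/R$. The result comes with an error bound and needs only the planar structure function and the distribution of normal curvatures of the wall. It shows that planar models fail at the peak of the mode once the propagation length reaches $(R^2/k)^{1/3}$, however short the wavelength. The peak then has an Airy profile. In spherical pores it is displaced from the true dispersion curve by $0.81(k/R^2)^{1/3}$, about 0.1 Å⁻¹ for a radius of 35 Å. Cylindrical and saddle-shaped walls retain a weak singularity on the true curve. Above the roton momentum there is also a dispersionless ridge. Its shape is set by the distribution of local roton gaps, which we express through the stress carried by the planar roton.

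## I. INTRODUCTION

Neutron scattering from superfluid ⁴He in porous silica reveals a branch of excitations below the bulk roton. It has been measured in aerogel and Vycor [1,2] and in the nearly cylindrical channels of FSM-16 [3,4]. Microscopic calculations identify this "layer roton" as a density wave in the liquid next to the wall [5]. The walls have radii of curvature as small as a few nanometers, and the measurements average over all their orientations.

The theory used to interpret these data is planar. Apaja and Krotscheck [6] computed the dynamic structure function of a film and of a filled slit, and summed it over scattering angles. They argued that curvature matters little because the roton wavelength is much shorter than the pore size, and the same argument underlies Ref. [7]. They also noted a discrepancy: the calculated roton minimum moves with the scattering angle, whereas experiments find one parabola. Excitations of curved helium systems have been calculated in rotationally symmetric cases such as droplets [8]. We know of no expression for the structure function on a general wall, nor of an estimate of the error of the planar model.

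Several ingredients are available from other fields. The inverse-square-root edge of a powder of flat layers is due to Warren [9], and curved layers have been fitted numerically with the Debye equation in X-ray diffraction [10]. Products of Airy functions are known to describe Helmholtz layer potentials at grazing incidence on convex boundaries [11]. Direction-dependent shifts linear in the curvature occur for other surface waves, for example plasmons [12].

Here we obtain the angle-averaged structure function without assuming symmetry or convexity. The planar average of Ref. [6] is the zero-curvature case of our formula. The physical assumptions are stated in Sec. II A, and the later results are derived from them analytically.

## II. THEORY

### A. Layer modes on a curved wall

We set $\hbar=1$ and start from

$$H=\sum_i\Big[\frac{p_i^2}{2m}+U_{\rm sub}({\bf r}_i)\Big]+\sum_{i<j}V(r_{ij}).\tag{1}$$

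On a flat substrate, a layer mode has a dispersion $\varepsilon(q)$ and a real transition density $\phi(q,z)$. It contributes

$$S_{\rm film}(q,z,z';\omega)=\phi(q,z)\phi(q,z')\,L_\gamma(\omega-\varepsilon(q))\tag{2}$$

to the structure function per unit area. Here $L_\gamma(E)=\gamma/[\pi(E^2+\gamma^2)]$ represents the resolution and the lifetime. We regard $\varepsilon$ and $\phi$ as known from a planar calculation. They are smooth in $q$, and $\phi$ vanishes beyond a fixed distance in $z$. We cut $\phi$ off smoothly outside the window $0<q_1<q<q_2$ of interest, and continue $\varepsilon$ smoothly to constants outside it.

The wall $\Sigma$ is a smooth closed surface of area $A$, not necessarily connected, obtained by magnifying a fixed surface by the factor $R$. Order symbols refer to $R\to\infty$ with all microscopic parameters fixed. The estimates also hold per unit area for periodic walls, such as an infinite cylinder.

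Points near the wall are written ${\bf r}={\bf X}+z{\bf n}$, with ${\bf X}\in\Sigma$ and the normal ${\bf n}$ pointing into the liquid. The normal curvature in the tangent direction $\theta$ is

$$\kappa=\kappa_1\cos^2\theta+\kappa_2\sin^2\theta,$$

where $\kappa_{1,2}$ are the principal curvatures. Brackets $\langle\cdots\rangle$ denote the uniform average over ${\bf X}$ and $\theta$, and $P(\kappa)$ is the resulting distribution of $\kappa$.

To see how curvature enters the dynamics, consider a film inside a cylinder of radius $R$. Let $x$ be the arc length around the wall, and absorb the factor $\prod_i(1-z_i/R)^{1/2}$ into the wave function. To first order, $H$ then differs from the planar Hamiltonian by

$$p_{ix}^2\to p_{ix}^2(1+2z_i/R),\qquad r_{ij}^2\to r_{ij}^2-(z_i+z_j)x_{ij}^2/R,$$

and by a correction $U_1(z)/R$ to the substrate potential. The perturbation is therefore $[\Pi_{xx}+\sum_iU_1(z_i)]/R$, where

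$$\Pi_{\alpha\beta}=\sum_i z_i\frac{p_{i\alpha}p_{i\beta}}{m}-\sum_{i<j}\frac{z_i+z_j}{2}\,\frac{r_{ij,\alpha}r_{ij,\beta}}{r_{ij}}V'(r_{ij}).\tag{3}$$

This is the first moment of the momentum flux, familiar from the bending of membranes [13].

Parallel momentum is conserved. First-order perturbation theory at fixed coverage thus shifts a mode travelling at an angle $\theta$ to the $x$ axis by $(a+b\cos^2\theta)/R$, with

$$a=\Big[\Pi_{TT}+\sum_iU_1(z_i)\Big]_q,\qquad b=\big[\Pi_{LL}-\Pi_{TT}\big]_q .\tag{4}$$

Here $L$ and $T$ are the in-plane directions along and across ${\bf q}$. The symbol $[\cdots]_q$ is the expectation value in the planar excited state minus that in the ground state. The mixed component $\Pi_{LT}$ drops out by reflection symmetry. An isotropic local expression linear in the curvature tensor has only two coefficients, so on a general wall the shift is

$$w=a(q)\,(\kappa_1+\kappa_2)+b(q)\,\kappa .\tag{5}$$

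We now define the model. Let $Q=(-\nabla_\Sigma^2)^{1/2}$, where $\nabla^2_\Sigma$ is the Laplace–Beltrami operator. The one-excitation states are functions on $\Sigma$. Their Hamiltonian, and the state created by a momentum transfer ${\bf k}$, are

$$h=\varepsilon(Q)+W,\qquad f_{\bf k}=\int dz\,\phi(Q,z)\,e^{i{\bf k}\cdot({\bf X}+z{\bf n})}+\delta f_{\bf k}.\tag{6}$$

**We assume** that $W$ is self-adjoint and that the corrections are of first order:

$$\|W\|=O(1/R),\qquad \|\delta f_{\bf k}\|^2=O(A/R^2).\tag{7}$$

The argument above motivates Eq. (7), but does not prove it for a general wall. Only in Sec. III C do we also use the explicit form (5).

With $\zeta=\omega+i\gamma$, the structure function per unit area is

$$\bar S(k,\omega)=\frac{\gamma}{\pi A}\int\frac{d\Omega_{\bf k}}{4\pi}\,\big\|(h-\zeta)^{-1}f_{\bf k}\big\|^2 .\tag{8}$$

Let $\bar S_0$ be its value for $W=0$ and $\delta f=0$. The resolvents $r=(h-\zeta)^{-1}$ and $r_0=(\varepsilon(Q)-\zeta)^{-1}$ have norms at most $1/\gamma$, and $r=(1+r_0W)^{-1}r_0$. For $\eta=\|W\|/\gamma<1$, the triangle inequality gives

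$$\big|\bar S^{1/2}-\bar S_0^{1/2}\big|\le\frac{\eta}{1-\eta}\,\bar S_0^{1/2}+O\big(R^{-1}\gamma^{-1/2}\big).\tag{9}$$

The microscopic corrections are therefore unimportant when $\gamma\gg1/R$.

### B. The angular average

For fixed $z,z',\omega$, write $g(q)=S_{\rm film}(q,z,z';\omega)$. We characterize its smoothness by a weight $M$ and a length $\ell$ such that

$$\int dq\,|g^{(n)}(q)|\le C_nM\ell^{\,n},\qquad n=0,1,2,\dots\tag{10}$$

Differentiating the Lorentzian shows what these are. If $\omega$ is not a critical value of $\varepsilon$, then $M=O(1)$ and $\ell\sim|v|/\gamma$, the propagation length for group velocity $v$. If $\omega$ lies within $O(\gamma)$ of the roton gap, then $M\sim\ell\sim\gamma^{-1/2}$.

Our central result is that, for $1\le\ell\le R^{4/5}$,

$$\boxed{\begin{aligned}\bar S_0(k,\omega)={}&2\pi\int d\kappa\,P(\kappa)\int_0^\infty s\,ds\int dz\,dz'\;G_0(s)\,j_0(kD_\kappa)\\&+O\Big(M\ell^{1/2}\Big[\frac{\ell^2}{R^2}+\frac{\ell^5}{R^4}\Big]\Big),\end{aligned}}\tag{11}$$

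where $j_0(u)=\sin u/u$ and

$$\begin{aligned}G_0(s)&=\frac1{2\pi}\int q\,dq\,J_0(qs)\,S_{\rm film}(q,z,z';\omega),\\ D_\kappa^2&=s^2\Big[1-\kappa\frac{z+z'}2-\frac{\kappa^2s^2}{24}\Big]^2+(z-z')^2 .\end{aligned}\tag{12}$$

The function $G_0$ is the planar correlation function at distance $s$. The shape of the pores enters only through $P(\kappa)$.

To derive Eq. (11), we first average Eq. (8) over the direction of ${\bf k}$. This gives the Debye form

$$\bar S_0=\frac1A\int dz\,dz'\int dA\,dA'\;g(Q)({\bf X},{\bf X}')\,j_0(k|{\bf r}-{\bf r}'|).\tag{13}$$

We estimate the kernel and the distance in turn. Below, $s$ is the geodesic distance from ${\bf X}$ to ${\bf X}'$, $c$ is a small constant, and $N$ is arbitrarily large.

*The kernel.* We use Hadamard's parametrix [14] in the following form. For $|t|<cR$, the kernel of $\cos tQ$ is a sum over $\nu\ge0$ of coefficients $u_\nu({\bf X},{\bf X}')$ times the flat-space kernel of $(-\partial/\partial q^2)^\nu\cos tq$ at distance $s$. On the unmagnified surface, the remainder has as many continuous derivatives as desired if enough terms are kept. The $u_\nu$ are the heat-kernel coefficients, so scaling gives $u_0=1+O(s^2/R^2)$ and $u_\nu=O(R^{-2\nu})$.

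Now write $g(Q)$ as a Fourier integral of $\cos tQ$. By Eq. (10), the transform of $g$ is $O(M(1+|t|/\ell)^{-N})$. The times $|t|>cR$ thus contribute $O(MR^{-N})$. So does the smooth remainder, because $g$ contains only frequencies above $q_1R$ on the unmagnified surface. Integrating by parts in $q^2$, we find

$$\begin{aligned}g(Q)({\bf X},{\bf X}')&=\sum_\nu u_\nu\,G_\nu(s)+O(MR^{-N}),\\ G_\nu(s)&=\frac1{2\pi}\int q\,dq\,\Big(\frac{-s}{2q}\Big)^{\nu}J_\nu(qs)\,g(q).\end{aligned}\tag{14}$$

The large-argument form of $J_\nu$ and $N$ further integrations by parts give

$$|G_\nu(s)|\le C(1+s)^\nu{\cal B}(s),\qquad {\cal B}(s)=\frac{M}{(1+s)^{1/2}(1+s/\ell)^{N}}.\tag{15}$$

Hence pairs with $s>cR$ are negligible, and for $s<cR$

$$g(Q)({\bf X},{\bf X}')=G_0(s)+O\big((1+s)^2R^{-2}{\cal B}(s)\big)+O(MR^{-N}).\tag{16}$$

*The distance.* In geodesic polar coordinates, $dA\,dA'=[1+O(s^2/R^2)]\,s\,ds\,d\theta\,dA$. The measure $d\theta\,dA$ is invariant under the geodesic flow. We may therefore label each pair by the position and direction at the midpoint of the connecting geodesic.

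Along the geodesic, the unit tangent ${\bf T}$ obeys $\dot{\bf T}=\kappa{\bf n}$. Also $\dot{\bf n}=-\kappa{\bf T}$, plus a term of order $1/R$ along ${\bf n}\times{\bf T}$. Each further derivative costs a factor $1/R$. Expanding about the midpoint, where the even orders cancel in ${\bf X}-{\bf X}'$, we obtain the components of ${\bf r}-{\bf r}'$:

$$\begin{aligned}{\bf T}:&\quad s\Big[1-\kappa\frac{z+z'}2-\frac{\kappa^2s^2}{24}\Big]+O\Big(\frac{s^2}{R^2}+\frac{s^5}{R^4}\Big),\\ {\bf n}:&\quad z-z'+O\big((1+s)^3/R^2\big),\\ {\bf n}\times{\bf T}:&\quad O\big(s/R+s^3/R^2\big).\end{aligned}\tag{17}$$

Thus $|{\bf r}-{\bf r}'|^2=D_\kappa^2+O((1+s)^3/R^2+s^6/R^4)$. Both distances exceed $s/2$, and the derivative of $j_0(kD)$ with respect to $D^2$ is $O((1+D)^{-2})$. Replacing $|{\bf r}-{\bf r}'|$ by $D_\kappa$ therefore changes $j_0$ by $O((1+s)/R^2+s^4/R^4)$.

Since $j_0=O(1/(1+s))$, the errors from Eq. (16) and from the area element are no larger. The total error is bounded by a constant times

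$$\int_0^\infty s\,ds\,{\cal B}(s)\Big[\frac{1+s}{R^2}+\frac{s^4}{R^4}\Big].$$

This is the remainder stated in Eq. (11), which completes the derivation.

## III. RESULTS

Throughout this section,

$$Z(q,k_z)=\Big|\int dz\,\phi(q,z)e^{ik_zz}\Big|^2$$

is the planar strength of the mode. Near the roton minimum, $\varepsilon\simeq\Delta+(q-q_0)^2/2\mu$.

### A. Flat walls

For $\kappa=0$, Eq. (11) is the orientational average of the planar result:

$$\bar S_{\rm flat}=\int_0^k\frac{q\,dq}{k\,k_z}\,Z(q,k_z)\,L_\gamma(\omega-\varepsilon(q)),\qquad k_z=\sqrt{k^2-q^2}.\tag{18}$$

As $\gamma\to0$, each root $q<k$ of $\varepsilon(q)=\omega$ contributes $qZ/(kk_z|\varepsilon'(q)|)$. In the roton region this diverges on two lines. One is the Warren edge $k_z=0$, which is exactly the curve $\omega=\varepsilon(k)$. The other is the ridge $\omega=\Delta$, present for $k>q_0$.

The displaced parabolas of Ref. [6] thus add up, with the solid-angle weight, to one undisplaced parabola and a flat ridge. A single parabolic branch is expected even when all angles contribute. Curvature modifies the edge and the ridge in different ways.

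### B. The edge on a curved wall

Fix an energy $\omega$ that is not a critical value of $\varepsilon$, and a root $q_\omega$ of $\varepsilon(q)=\omega$. Put $v=\varepsilon'(q_\omega)$, $\ell=|v|/\gamma$ and $Z=Z(q_\omega,0)$, which we take to be nonzero. For $\ell\sim R^{2/3}$ and $k-q_\omega=O(R^{-2/3})$, we shall show that

$$\bar S=\frac{Z}{|v|\sqrt{2\pi k}}\;{\rm Re}\int_0^\infty\frac{ds}{\sqrt s}\,e^{i\pi/4+i(q_\omega-k)s-s/\ell}\,\big\langle e^{ik\kappa^2s^3/24}\big\rangle+O(1).\tag{19}$$

The first term is of order $R^{1/3}$ and contains neither $a$ nor $b$.

The remainder in Eq. (11) is here $O(R^{-1/3})$, and the range $s<1$ contributes $O(1)$. For $1<s<cR$ we have $D_\kappa=s-\kappa^2s^3/24+O(1/s+s/R)$, so that

$$j_0(kD_\kappa)=\frac{\sin(ks-k\kappa^2s^3/24)}{ks}+O\Big(\frac1{s^2}+\frac1R\Big).$$

By Eq. (15), the error term contributes $O(1+\ell^{3/2}/R)=O(1)$. The integrals over $z$ and $z'$ now give $Z(q,0)$.

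Next we replace $J_0(qs)$ by $(2/\pi qs)^{1/2}\cos(qs-\pi/4)$, again at a cost $O(1)$. Near each root $q_j$ we linearize $\varepsilon$, with slope $v_j$, and freeze the smooth prefactors. The difference obeys Eq. (10) with $M=O(\gamma\ln\gamma^{-1})$, so it contributes $o(1)$. The $q$ integral then yields $|v_j|^{-1}e^{-\gamma s/|v_j|}\cos(q_js-\pi/4)$ for each root.

In the product with the sine, only the difference-frequency term of the root $q_\omega$ varies slowly. The other terms have phase derivatives bounded away from zero, and an integration by parts shows that they are $O(1)$. The slow term is Eq. (19) for $\bar S_0$. Finally $\eta=O(R^{-1/3})$, so Eq. (9) gives $\bar S-\bar S_0=O(1)$.

*Validity of the planar model.* The planar model replaces the bracket in Eq. (19) by one. At $k=q_\omega$, expansion of the bracket gives a relative correction

$$-\tfrac{5}{64}\,k\langle\kappa^2\rangle\ell^3 .$$

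The condition for neglecting curvature is therefore $k\ell^3\ll R^2$. A short wavelength does not suffice, because the difference between arc and chord accumulates as a phase over the whole propagation length.

Conversely, the Fourier transform of the line shape in $k$ gives the characteristic function of $\kappa^2$. The leading term of Eq. (19) thus determines the distribution of $|\kappa|$.

*The Airy profile.* We use the identity [15]

$${\rm Ai}^2(x)=\frac1{2\pi^{3/2}}\int_0^\infty\frac{dt}{\sqrt t}\cos\Big(\frac{t^3}{12}+xt+\frac\pi4\Big).\tag{20}$$

With $\delta=q_\omega-k$, Eq. (19) becomes a convolution,

$$\boxed{\begin{aligned}\bar S&=\frac{\pi Z}{|v|}\sqrt{\frac2k}\;\big(L_{1/\ell}*\Phi\big)(\delta)+O(1),\\ \Phi(\delta)&=\big\langle p^{-1/2}{\rm Ai}^2(\delta/p)\big\rangle,\qquad p=(k\kappa^2/2)^{1/3}.\end{aligned}}\tag{21}$$

The function $\Phi$ is the intrinsic profile, obtained by letting $\ell/R^{2/3}$ grow after $R\to\infty$. Its form at $\delta=0$ depends on whether the wall has directions of zero normal curvature. We write $p_0=(k/2R^2)^{1/3}$.

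*Convex pores.* If $|\kappa|$ is bounded away from zero, $\Phi$ is analytic and the Warren singularity disappears. For a sphere of radius $R$, the main maximum lies at the first maximum of ${\rm Ai}$:

$$k=q_\omega+1.019\,p_0=q_\omega+0.809\,(k/R^2)^{1/3}.\tag{22}$$

Both flanks of the roton parabola move toward larger $k$.

Partial waves provide an independent check. A thin shell with angular momentum $l$ scatters with intensity $j_l^2(kR)$. With $\lambda=l+\frac12$, the first maximum lies at [16]

$$kR=\lambda+0.809\lambda^{1/3}-0.237\lambda^{-1/3}+\cdots.$$

This reproduces Eq. (22), and the third term is only 4% of the second at $l=20$.

*Cylinders.* Here $\kappa=\cos^2\theta/R$. The directions near the axis dominate the bracket in Eq. (19) at large $s$, since

$$\langle e^{i\alpha\cos^4\theta}\rangle=\frac2\pi\,\Gamma(\tfrac54)\,e^{i\pi/8}\alpha^{-1/4}+O(\alpha^{-1/2}).$$

We insert this in Eq. (20) with $\alpha=t^3/12$ and $x=\delta/p_0$, and use

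$$\int_0^\infty t^{-5/4}(e^{ixt}-1)\,dt=\Gamma(-\tfrac14)(-ix)^{1/4}.$$

The total phase is $\pi/4$ for $x>0$. It is $\pi/2$ for $x<0$, where the real part therefore vanishes. We obtain

$$p_0^{1/2}\,\Phi=\frac{\Gamma(\frac16)\,{\rm Ai}^2(0)}{\sqrt\pi\,\Gamma(\frac23)}-\frac{12^{1/4}}{\pi^{3/2}}\,x_+^{1/4}+O\big(|x|\ln|x|^{-1}\big),\tag{23}$$

where $x_+=\max(x,0)$. The two constants are 0.292 and 0.334. The profile is finite, with a one-sided quarter-power drop exactly on the true dispersion curve.

*Saddle-shaped walls.* Suppose that $P$ is continuous and positive at $\kappa=0$. Its value there is $P(0)=(\pi A)^{-1}\int dA\,|\kappa_1\kappa_2|^{-1/2}$, with the integral taken over the saddle regions.

Directions with $p<|\delta|$ contribute $O(\delta)$ to $\Phi(\delta)-\Phi(0)$. For $p>|\delta|$ we expand ${\rm Ai}^2$, whose slope at the origin is $-1/(\pi\sqrt3)$. The quadratic remainder again contributes $O(\delta)$. The linear term contains $\int d\kappa\,P(\kappa)/|\kappa|$, cut off at $|\kappa|\sim|\delta|^{3/2}$. Hence, as $\delta\to0$,

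$$\Phi(\delta)-\Phi(0)\simeq-\frac{P(0)}\pi\sqrt{\frac6k}\;\delta\,\ln\frac1{|\delta|}.\tag{24}$$

The true dispersion curve is now marked by a vertical tangent.

*Magnitudes.* For $k=1.9$ Å⁻¹, the leading-order values are as follows.

| $R$ (Å) | $p_0$ (Å⁻¹) | Shift in a sphere (Å⁻¹) |
|---|---|---|
| 12.5 | 0.18 | 0.19 |
| 35 | 0.092 | 0.094 |
| 100 | 0.046 | 0.046 |

The first two radii are the nominal ones of Geltech and Vycor [6]. For comparison, Ref. [3] quotes the layer-roton momentum to $\pm0.01$ Å⁻¹.

With the mass $\mu\approx0.9$ amu measured there, $|v|\approx11$ K Å at 0.2 Å⁻¹ from the minimum. A half-width $\gamma=0.5$ K then gives $p_0\ell\approx2$ for $R=35$ Å. Curvature therefore matters even at this modest resolution. The relative corrections to Eq. (21) decrease only as $R^{-1/3}$, so the table gives estimates, especially for the smallest pores.

### C. The roton minimum

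At the minimum the group velocity vanishes. The Airy scale then corresponds to an energy $p^2/2\mu\sim R^{-4/3}$, which is smaller than the shift (5). We must therefore keep $W$.

We assume that $W$ equals the self-adjoint quantization of Eq. (5), up to $O(R^{-2})$ in norm. The functions $a$ and $b$ are cut off smoothly outside the window, and $1/R$ is the semiclassical parameter. We also take $\Delta$ to be the unique global minimum of $\varepsilon$. Fix $k>q_0$, $R(\omega-\Delta)$ and $R\gamma>0$. We shall show that

$$\boxed{\bar S=\frac{q_0Z(q_0,k_z)}{k\,k_z}\,\Big\langle{\rm Re}\sqrt{\frac{2\mu}{\omega-\Delta-w+i\gamma}}\Big\rangle+o(R^{1/2}),}\tag{25}$$

where $k_z=(k^2-q_0^2)^{1/2}$ and $w$ is evaluated at $q_0$. The first term is of order $R^{1/2}$.

The argument leading to Eq. (9) applies to any self-adjoint reference Hamiltonian. It allows us to drop $\delta f$ and the $O(R^{-2})$ part of $W$. Define

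$$\tau(Y)=\frac1A\int\frac{d\Omega_{\bf k}}{4\pi}\,(f_{\bf k},Yf_{\bf k}),$$

so that $\bar S={\rm Im}\,\tau(r)/\pi$.

Now $M\sim\ell\sim R^{1/2}$. Replacing $D_\kappa$ by its flat value in Eq. (11) changes $j_0$ by $O(1/R+s^2/R^2)$. It thus changes the integral by

$$O\big(M[\ell^{3/2}/R+\ell^{7/2}/R^2]\big)=O(MR^{-1/4}).\tag{26}$$

Together with Eq. (18), this gives $\bar S_0=O(R^{1/2})$. The Schwarz inequality then yields, for any bounded operator $Y$,

$$|\tau(r_0Yr_0)|\le\|Y\|\,\pi\bar S_0/\gamma=\|Y\|\,O(R^{3/2}).\tag{27}$$

First take $R\gamma$ large, and expand $r=\sum_n(-r_0W)^nr_0$. By Eq. (27), the terms of $\tau(r)$ with $n\ge1$ are bounded by $CR^{1/2}\eta^n$. We may therefore take the limit $R\to\infty$ term by term.

In the semiclassical calculus [17], the leading symbol of a commutator is the Poisson bracket. For $[W^j,\varepsilon(Q)]$ this bracket contains the factor $\varepsilon'(q)$. Since $|\varepsilon'|/|\varepsilon-\zeta|=O(R^{1/2})$,

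$$\big\|[W^j,\varepsilon(Q)]\,r_0\big\|=O(R^{-j-1/2}).\tag{28}$$

Starting from the right, we collect the factors $W$ and move them to the left, using $[r_0,W^j]=r_0[W^j,\varepsilon(Q)]r_0$. Each commutator term has the form $r_0Yr_0$ with $\|Y\|=O(R^{-3/2})$. Equation (27) thus gives

$$\tau\big((r_0W)^nr_0\big)=\tau(W^nr_0^{n+1})+O(1).$$

The last quantity is the Debye integral (13) for the kernel of $\phi(Q,z)W^ng(Q)$, where now $g=\phi(q,z')(\varepsilon-\zeta)^{-n-1}$. This $g$ obeys Eq. (10) with $M\sim R^{n+1/2}$ and $\ell\sim R^{1/2}$.

The operator $\phi(Q,z)W^n$ has a kernel that decays rapidly on the microscopic scale. In normal coordinates centered at ${\bf X}'$, its symbol differs by $O((1+s)R^{-n-1})$ from $\phi\,w^n$ evaluated at ${\bf X}'$. Applying it to Eq. (16) gives the flat kernel of $\phi\,w^ng$, with an error $O((1+s)R^{-n-1}{\cal B})$. This error and the flattening of the distance both contribute $O(R^{1/4})$, as in Eq. (26).

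The flat Debye factor is isotropic in the tangent plane, so it averages $w^n$ over $\theta$. Summing the series, we obtain

$$\tau(r)=\int_0^k\frac{q\,dq}{k\,k_z}\,Z(q,k_z)\Big\langle\frac1{\varepsilon(q)+w-\zeta}\Big\rangle+o(R^{1/2}).\tag{29}$$

The range $|q-q_0|\sim R^{-1/2}$ dominates. For ${\rm Im}\,E>0$ we have $\int du\,(u^2/2\mu-E)^{-1}=i\pi(2\mu/E)^{1/2}$, and Eq. (25) follows for large $R\gamma$.

Finally, $R^{-1/2}\tau(r)$ is an analytic function of $R(\zeta-\Delta)$ in the upper half plane, with nonnegative imaginary part. Such functions form a normal family. Vitali's theorem therefore extends the convergence to every $R\gamma>0$.

Equation (25) says that the ridge is a superposition of square-root thresholds at the local gaps $\Delta+w$. In a sphere there is a single threshold, at $\Delta+(2a+b)/R$.

In a cylinder the gaps fill a band of width $\beta=|b|/R$. Let $E>0$ be the energy above the bottom of this band. For $R\gamma\to0$, the bracket in Eq. (25) becomes

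$$\sqrt{2\mu}\,\Big\langle(E-\beta\sin^2\theta)_+^{-1/2}\Big\rangle=\frac{2\sqrt{2\mu}}{\pi\sqrt{\max(E,\beta)}}\;K\Big(\frac{\min(E,\beta)}{\max(E,\beta)}\Big),\tag{30}$$

where $K$ is the complete elliptic integral in the parameter convention. For $b\neq0$, the planar threshold splits into a step at $E=0$ and a logarithmic peak at $E=\beta$. Their separation measures the anisotropic stress moment in Eq. (4).

## IV. CONCLUSIONS

We have extended the angle-averaged structure function of layer modes from planar substrates to smooth walls of any shape. No new many-body calculation is needed to apply Eq. (11): an existing planar result, such as that of Ref. [6], is combined with the curvature distribution of the material. The derivation of the edge profile makes no use of the roton minimum, so it also applies to ripplons on thin films coating the walls.

The leading effect of curvature on the observed dispersion is kinematic and of order $R^{-2/3}$. It is asymptotically larger than the change of the excitation energy itself, and it distinguishes convex, cylindrical and saddle-shaped walls. Peak positions measured in different porous materials therefore need not agree even when the underlying mode is the same.

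The roton gap is shifted at order $1/R$, by an amount that depends on position and direction. This shift should be allowed for when the gap is used to infer the strength of the substrate potential [7].

These results are asymptotic in the pore size and rest on the locally planar description (6) and (7). They do not cover atomic roughness, uneven filling, or modes that couple opposite walls. We have not evaluated $a$ and $b$, nor fitted any data. Equation (4) reduces these two coefficients to expectation values in a planar film, which are accessible to present microscopic methods.
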